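\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mf}{\mathfrak}
\newcommand{\df}{d^{\mathfrak F}}
\newcommand{\cf}{c^{\mathfrak F}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nobreak}

\title{Invariant disks for Hitchin representations:\\ uniform and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

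\begin{abstract}
We show that every Hitchin representation into $\PSL_d(\R)$ preserves a quasi-isometrically embedded disk in the symmetric space, with constants depending only on $d$. Uniform Finsler quasi-convexity can be required in addition if and only if $d\le3$. For bending deformations along curves of length at most $\sigma$, we obtain multiplicative constant $1$ and additive and quasi-convexity constants linear in $\sigma$. This order is optimal for $d\ge4$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $S$ be a closed oriented surface of genus at least two, and put $\Gamma=\pi_1(S)$. A point of \emph{Teichm\"uller space} gives a representation $\Gamma\to\PSL_2(\R)$ and identifies the universal cover $\tilde S$ with the hyperbolic plane. Composing with the irreducible representation $\tau:\PSL_2(\R)\to\PSL_d(\R)$ and deforming continuously, one obtains the \emph{Hitchin representations} \cite{Hit}. They are discrete and faithful \cite{Lab06,FG}, but for $d\ge3$ the symmetric space $\X$ of $\PSL_d(\R)$ is much larger than a plane. We ask how well an invariant disk in $\X$ can play the role of $\Hy$, with errors that stay bounded as the representation degenerates.

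Write $d_k(x,y)$ for the sum of the $k$ largest entries of the vector-valued distance from $x$ to $y$ in $\X$. This is an invariant Finsler distance, in general not symmetric. We fix $d\ge3$ and weights $w_k=w_{d-k}>0$, and use the symmetric Finsler distance
\[
\df=w_1d_1+\dots+w_{d-1}d_{d-1}.
\]
These are the metrics considered by Blayac, Hamenst\"adt and Marty \cite{BHM}. A subset of $\X$ is \emph{$A$-quasi-convex} if any two of its points are joined by some $\df$-geodesic in its $A$-neighborhood. Throughout the article, \emph{$C$ denotes a constant depending only on $d$ and the weights}. Its value may change from line to line.

\begin{definition}
Let $\lambda,A\ge1$. A \emph{$(\lambda,A)$-model} for a representation $\rho:\Gamma\to\PSL_d(\R)$ consists of an invariant length metric $m$ on $\tilde S$, inducing the usual topology, and a continuous $\rho$-equivariant map $Q:\tilde S\to\X$ with $A$-quasi-convex image such that
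\[
\lambda^{-1}m(p,q)-A\le\df(Qp,Qq)\le\lambda\,m(p,q)+A\qquad\text{for all }p,q\in\tilde S.
\]
\end{definition}

The main theorem of \cite{BHM} concerns \emph{grafting representations} $\rho_z$, obtained by bending a Fuchsian representation along a multicurve. Suppose that the components of the multicurve have length at most $\sigma$, and that the flat cylinders created by the bending have height at least $L>0$. The theorem states that a natural map $Q_z$ from the grafted plane $\tilde S_z$, with its induced path metric $m_z$, is a $(1+C_\sigma/(L+1),C_\sigma)$-model. The constant $C_\sigma$ comes from compactness arguments and is not estimated.

Our first result extends the quasi-isometry statement to the whole Hitchin component, with no parameter left in the constants.

\begin{maintheorem}\label{A}
For every closed surface $S$ of genus at least two and every Hitchin representation $\rho:\Gamma\to\PSL_d(\R)$ there is a continuous $\rho$-equivariant map $Q:\tilde S\to\X$ with the following properties.
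\begin{enumerate}
\item There is an invariant asymmetric geodesic metric $m_1$ on $\tilde S$ such that
\[|d_1(Qp,Qq)-m_1(p,q)|\le C\qquad\text{for all }p,q\in\tilde S.\]
\item There is an invariant geodesic metric $m$ on $\tilde S$, inducing the usual topology, such that
\[C^{-1}m(p,q)-C\le\df(Qp,Qq)\le m(p,q)\qquad\text{for all }p,q\in\tilde S.\]
\end{enumerate}
\end{maintheorem}

In (1), $m_1$ is continuous, is positive off the diagonal and satisfies the triangle inequality, and from any point to any other there is a path along which it is additive. Since $\dim\X\ge5$, Whitney's approximation theorem turns $Q$ into a smooth equivariant embedding at the cost of an arbitrarily small additive error.

For grafting representations we remove the multiplicative error, by changing the metric on the grafted plane, and we control the dependence on $\sigma$.

\begin{maintheorem}\label{B}
Let $S$ be a closed hyperbolic surface and $\gamma^*$ a simple geodesic multicurve whose components have length at most $\sigma$. For every grafting parameter $z$ there is an invariant geodesic metric $m$ on $\tilde S_z$ such that $(m,Q_z)$ is a $(1,C(1+\sigma))$-model for $\rho_z$.

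If all cylinder heights are at least $L>0$, then the induced path metric satisfies
\[
\Bigl(1-\frac{C(1+\sigma)}L\Bigr)m_z(p,q)-C(1+\sigma)\le\df(Q_zp,Q_zq)\le m_z(p,q).
\]
\end{maintheorem}

The natural common strengthening of these theorems would be that all Hitchin representations have $(C,C)$-models. We show that this holds for $d=3$ and fails for every $d\ge4$, already for grafting representations and whatever disk one uses.

\begin{maintheorem}\label{C}
\leavevmode
\begin{enumerate}
\item If $d=3$, every Hitchin representation has a $(1,C)$-model.
\item Let $d\ge4$. For every genus $g\ge2$ and every $\sigma>0$ there are a closed hyperbolic surface of genus $g$, a multicurve with two components of length $\sigma$, and a grafting parameter $z$ with positive heights, such that for all large $T$ every $(\lambda,A)$-model for $\rho_{Tz}$ satisfies
\[\lambda^2A\ge(1+\sigma)/C.\]
\end{enumerate}
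\end{maintheorem}

Thus for $d\ge4$ the length hypothesis in \cite{BHM} cannot be dropped, and the order $1+\sigma$ in Theorem~\ref{B} is the correct one.

To obtain linear constants we need an effective form of the Morse-type lemma of \cite{BHM}. A path $x(t)$ in $\X$ is \emph{$A$-quasi-ruled} if
\[\df(x(r),x(s))+\df(x(s),x(t))\le\df(x(r),x(t))+A\qquad\text{whenever }r\le s\le t.\]

\begin{maintheorem}\label{D}
A continuous $A$-quasi-ruled path $[0,T]\to\X$ is at Hausdorff distance at most $C(1+A)$ from a $\df$-geodesic with the same endpoints.
\end{maintheorem}

By Theorems~\ref{C} and~\ref{D}, the multiplicative constant in Theorem~\ref{A}(2) cannot be $1$ when $d\ge4$. We do not determine its best value. Nor do we decide whether, for $d\ge4$, every Hitchin representation preserves a uniformly quasi-convex cocompact set that is not required to be quasi-isometric to a length metric on $\tilde S$.

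Orbits of a Hitchin representation are undistorted \cite{Lab06} and Finsler quasi-convex \cite{KL,KLP}, with constants depending on the representation. The quasi-isometric harmonic disks of Riestenberg and Smillie \cite{RS} are attached to a quasisymmetric boundary map, and the quasisymmetry is not uniform on the Hitchin component. For $d=3$, two-dimensional models of certain limits of Hitchin representations appear in \cite{Par,Rei26}. Theorem~\ref{C}(1) is a short consequence of Theorem~\ref{D} and a comparison between Hilbert distance and singular values of a well-known kind (see \cite{DGK}). Martone \cite{Mar} studied how the apartments of a positive configuration of flags intersect. The obstruction behind Theorem~\ref{C}(2) is that two flats with linked endpoints can be far apart.

The work closest to our method is that of Reid \cite{Rei25}. He attaches to an oriented geodesic current a dual space, cut out by the vanishing of a holonomy and in general infinite dimensional. He also exploits the finite rank of Labourie's cross ratio \cite{Lab07} for currents in the boundary of the Hitchin component. We use both ideas. What we add for Theorem~\ref{A} is a two-dimensional geodesic slice of such a space, made of elliptic M\"obius maps, and its realization by norms on $\R^d$. The metric in Theorem~\ref{B} is a Crofton-type metric for a current of Martone and Zhang \cite{MZ}, as in \cite{BIPP}, but with the geodesics of the grafted surface as straight lines. The grafted surface, admissible paths, and the use of total positivity to show that these paths are quasi-ruled are due to \cite{BHM}.

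\medskip\noindent
{\bf Organization of the article and outline of the proofs.}
Section~\ref{s1} fixes notation. In Section~\ref{s2} we show that $Q_z$ maps geodesics to $C(1+\sigma)$-quasi-ruled paths. Section~\ref{s3} proves Theorem~\ref{D} by an estimate on triangular matrices. In Section~\ref{s4} we use positivity to attach a \emph{potential} to each orientation-preserving circle homeomorphism without fixed points. In Section~\ref{s5} the potentials of rotations of $\Hy$ give Theorem~\ref{A}, and those of the point reflections of $\tilde S_z$ give Theorem~\ref{B}. Section~\ref{s6} proves Theorem~\ref{C}.

\section{Norms, flags and the symmetric space}\label{s1}

\head{The Finsler metrics}
We view $\X$ as the set of Euclidean norms on $\R^d$ whose unit ball has the same volume as that of the standard norm $o$. Elements of $\PSL_d(\R)$ are represented by matrices of determinant one and act by $\|v\|_{gx}=\|g^{-1}v\|_x$. With the induced norms on exterior powers,
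\[
d_k(x,y)=\max_{0\ne v\in\Lambda^k\R^d}\log\frac{\|v\|_x}{\|v\|_y},\qquad d_k(go,ho)=\log\|\Lambda^k(g^{-1}h)\|.
\]
We have $d_k(y,x)=d_{d-k}(x,y)$, and any two of $d_1,\dots,d_{d-1},\df$ agree up to a factor $C$. Put $F(g)=\df(o,go)$.

Let $\mf a$ be the space of trace-free diagonal matrices. Put $\alpha_k(a)=a_k-a_{k+1}$, $\varpi_k(a)=a_1+\dots+a_k$ and $\alpha_0=\sum w_k\varpi_k$. On the flat $\exp(\mf a)o$, the distance $\df$ is given by the norm $|a|$ equal to the maximum of $\alpha_0$ over the permutations of $a$. This norm equals $\alpha_0$ on the cone $\overline{\mf a^+}=\{\alpha_k\ge0\text{ for all }k\}$. Hence a path in $\mf a$ along which every $\alpha_k$ is nondecreasing gives a geodesic, up to parametrization.

If two paths are within distance $B$ at all times and one is $A$-quasi-ruled, then the other is $(A+6B)$-quasi-ruled.

\head{From norms to Euclidean norms}
Let $\mathcal N\supset\X$ be the set of all norms $\nu$ on $\R^d$ whose unit ball $B_\nu$ has the standard volume. Put
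\[
\mu(\nu,\nu')=\max_{v\ne0}\log\frac{\nu(v)}{\nu'(v)},\qquad\delta(\nu,\nu')=\vol(B_\nu\mathbin\triangle B_{\nu'}).
\]
Let $E(\nu)\in\X$ be the norm whose dual quadratic form is proportional to $\psi\mapsto\int_{B_\nu}\psi(v)^2\,dv$. This is the classical Binet--Legendre construction (see \cite{MT}). The map $E$ is continuous and equivariant.

\begin{lemma}\label{inertia}
For $\nu,\nu'\in\mathcal N$ the following hold.
\begin{enumerate}
\item $|d_1(E(\nu),E(\nu'))-\mu(\nu,\nu')|\le C$.
\item If $\nu/2\le\nu'\le2\nu$, then $\df(E(\nu),E(\nu'))\le C\delta(\nu,\nu')$.
\item $\mu(\nu,\nu')\ge0$ and $\delta(\nu,\nu')\le C\mu(\nu,\nu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By John's theorem and equivariance, we may assume that $B_\nu$ lies between the round balls of radii $d^{-1/2}$ and $d^{1/2}$. The form $\int_{B_\nu}\psi^2$ then lies in a fixed compact set of positive definite forms. So $\nu$ and $E(\nu)$ agree up to a factor $C$, which gives (1). In the situation of (2), the two forms differ by at most $C\delta(\nu,\nu')$, which gives (2).

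For (3), write $\mu=\mu(\nu,\nu')$. Then $e^{-\mu}B_{\nu'}\subset B_\nu$. Since the two balls have equal volume, $\mu\ge0$ and
$\delta(\nu,\nu')=2\vol(B_{\nu'}\setminus B_\nu)\le2(1-e^{-d\mu})\vol(B_{\nu'})$.
\end{proof}

\head{The limit curve}
Fix a hyperbolic metric on $S$, so that $\Gamma<\PSL_2(\R)$ and $\partial\Gamma=\partial\Hy=S^1$. A Hitchin representation $\rho$ is irreducible \cite{Lab06}. It has a continuous equivariant map $\xi=(\xi^1\subset\dots\subset\xi^{d-1})$ from $S^1$ to the variety of full flags, which sends attracting fixed points to attracting flags and distinct points to transverse flags. We use two further properties.
\begin{itemize}
\item \emph{Positivity} \cite{FG}. For distinct points $s_0,\dots,s_r,s_\infty$ in cyclic order, there is a basis $(e_i)$ such that
\[
\xi^k(s_0)=\langle e_1,\dots,e_k\rangle,\quad\xi^k(s_\infty)=\langle e_{d-k+1},\dots,e_d\rangle,\quad\xi(s_j)=n_1\cdots n_j\,\xi(s_0).
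\]
Here each $n_i$ is lower unipotent, and all its minors are positive except those that vanish on every lower triangular matrix.
\item \emph{The Anosov property} \cite{Lab06,GGKW}. If $\gamma_n\to s$, then the ratios of consecutive singular values of $\rho(\gamma_n)$ tend to infinity, and the span of the $k$ longest axes of the ellipsoid $\rho(\gamma_n)B_o$ tends to $\xi^k(s)$.
\end{itemize}

\head{Busemann functions}
Let $v^k(s)$ be an $o$-unit vector spanning $\Lambda^k\xi^k(s)$. For $x\in\X$ and $s\ne t$ put
\begin{gather*}
c_k(s,t)=\log|v^k(s)\wedge v^{d-k}(t)|,\qquad b^k_x(s)=\log\|v^k(s)\|_x,\\
\Delta^k_x(s,t)=b_x^k(s)+b_x^{d-k}(t)-c_k(s,t).
\end{gather*}
The linear form $v\mapsto v\wedge v^{d-k}(t)$ has $x$-norm $\|v^{d-k}(t)\|_x$. Thus $e^{-\Delta_x^k(s,t)}$ is the absolute value of the pairing of this form with $v^k(s)$, after both are rescaled to $x$-norm one. In particular $\Delta^k_x\ge0$ and $c_k\le0$. On the diagonal we set $c_k=-\infty$ and $\Delta^k_x=+\infty$.

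Let $\cf$, $b_x$ and $\Delta_x$ be the sums of these functions over $k$ with the weights $w_k$. Both $\cf$ and $\Delta_x$ are symmetric, and $\Delta_x(s,t)=b_x(s)+b_x(t)-\cf(s,t)$.

\begin{lemma}\label{limits}
Let $\gamma_n\to s$ and $\gamma'_n\to t\ne s$. Let $y_n$ and $y'_n$ stay at bounded distance from $\rho(\gamma_n)o$ and $\rho(\gamma'_n)o$ respectively. Then for all $x,x'\in\X$,
\begin{align*}
b_x(s)-b_{x'}(s)&=\lim_n\bigl[\df(x,y_n)-\df(x',y_n)\bigr],\\
\Delta_x(s,t)&=\lim_n\bigl[\df(y'_n,x)+\df(x,y_n)-\df(y'_n,y_n)\bigr].
\end{align*}
\end{lemma}

\begin{proof}
Write $y_n=g_no$ and $y'_n=g'_no$. By the Anosov property, every limit of $\Lambda^kg_n/\|\Lambda^kg_n\|$ has rank one and image $\R v^k(s)$. Likewise, every limit of $\Lambda^kg_n'^{-1}/\|\Lambda^kg_n'^{-1}\|$ has rank one and the same kernel as $v\mapsto v\wedge v^{d-k}(t)$. Therefore
\[
d_k(x,y_n)-d_k(o,y_n)\to b^k_x(s),\qquad d_k(y'_n,y_n)-d_k(y'_n,o)-d_k(o,y_n)\to c_k(s,t).
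\]
Both formulas follow by summing over $k$.
\end{proof}

\section{Grafting representations and admissible paths}\label{s2}

\subsection{The grafted surface}

We recall the construction of \cite{BHM}. Choose $\tau$ so that it maps $\mathrm{SO}(2)$ into $\mathrm{SO}(d)$ and $\mathrm{diag}(e^{t/2},e^{-t/2})$ to $\exp(tu)$, where $u=\frac12\mathrm{diag}(d-1,d-3,\dots,1-d)$. Scale the weights so that $|u|=1$. Then $\Hy=\tau(\PSL_2(\R))o$ is isometrically embedded in $(\X,\df)$.

Let $h_r=\exp(rJ)$ be the translation of $\Hy$ by distance $r$ along the geodesic through $o$ perpendicular to $\ell_0=\exp(\R u)o$. In the usual orthonormal basis of monomials, $J$ has positive entries next to the diagonal and zeros elsewhere. Co-orient $\ell_0$ towards $h_1o$.

The lifts to $\Hy$ of the components of $\gamma^*$ are called \emph{leaves}, and the closures of the complementary regions are called \emph{pieces}. Let $\omega\in(0,1]$ be a lower bound for the distance between distinct leaves, and put
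\[D=1+\log(1/\omega).\]
By the collar lemma \cite{Bus}, distinct leaves are at least $2\operatorname{arsinh}(1/\sinh(\sigma/2))$ apart. We may therefore take $D\le C(1+\sigma)$. We will prove Theorem~\ref{B} with $D$ in place of $1+\sigma$.

A \emph{grafting parameter} assigns to each co-oriented leaf $\ell$ a vector $z_\ell\in\mf a$, in a $\Gamma$-invariant way. Reversing the co-orientation must replace $(z_1,\dots,z_d)$ by $(-z_d,\dots,-z_1)$. The \emph{height} of $\ell$ is $\min_t|tu+z_\ell|$. Choose $k_\ell\in\tau(\PSL_2(\R))$ taking $\ell_0$ to $\ell$ and respecting co-orientations. Fix a piece $P_0$, and define elements $g_P$ by $g_{P_0}=1$ and
\[g_{P'}=g_P\,k_\ell\exp(z_\ell)k_\ell^{-1}\]
whenever $P$ and $P'$ are adjacent along a leaf $\ell$ co-oriented from $P$ to $P'$. The grafting representation is $\rho_z(\gamma)=g_{\gamma P_0}\tau(\gamma)$. It is Hitchin, since $t\mapsto\rho_{tz}$ is continuous. On the stabilizer of $P$ it equals $g_P\tau g_P^{-1}$.

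The grafted plane $\tilde S_z$ is obtained by inserting the strip $\R u+[0,1]z_\ell\subset\mf a$ between $P$ and $P'$. The point $k_\ell\exp(tu)o$ of $P$ is glued to $tu$, and the same point of $P'$ is glued to $tu+z_\ell$. If $z_\ell\in\R u$, the strip is just a line. The map $Q_z$ equals $g_P$ on $P$ and $y\mapsto g_Pk_\ell\exp(y)o$ on the strip. It is continuous and $\rho_z$-equivariant.

Give the strips the permutation-invariant Euclidean metric of $\mf a$ in which $u$ has length one. Then $\tilde S_z$ is a CAT(0) plane, by the gluing theorem \cite[II.11]{BH}. The group $\Gamma$ acts on it cocompactly, so its ideal boundary is $S^1$. In this section, geodesics of $\tilde S_z$ are those of this metric. The total angle at every point is $2\pi$, and geodesics cross the gluing lines without changing angle. Each direction at a point is tangent to a unique complete geodesic.

\subsection{Admissible paths}

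We call a path $x(t)=g(t)o$ \emph{admissible} if $g$ is continuous and consists alternately of
\begin{itemize}
\item \emph{hyperbolic arcs} $g(t)=g(t_0)h_{t-t_0}$, which have length at least $\omega$ unless they begin or end the path;
\item \emph{flat arcs} $g(t)=g(t_0)\exp(y(t))$, where $y$ is any continuous path in $\mf a$.
\end{itemize}
This is the definition of \cite{BHM}, except that our flat arcs need not be straight.

Suppose that a path in $\tilde S_z$ crosses each strip at most once, and runs through the pieces along geodesic segments perpendicular to the leaves that it crosses. Then its image under $Q_z$ is admissible. Indeed, near a strip take for $g(t)$ successively $g_Pk_\ell\exp(tu)h_{-r}$, then $g_Pk_\ell\exp(y)$, then $g_{P'}k_\ell\exp(t'u)h_r$. These choices match across a piece because $\PSL_2(\R)$ acts simply transitively on unit tangent vectors.

\begin{lemma}\label{junction}
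Let $x$ be admissible, let $t_1$ be a time at which two arcs meet, and let $t_0\le t_1\le t_2$. Then
\[\df(x(t_0),x(t_1))+\df(x(t_1),x(t_2))\le\df(x(t_0),x(t_2))+CD.\]
If the flat arcs of $x$ are $A$-quasi-ruled, then $x$ is $(A+CD)$-quasi-ruled.
\end{lemma}

\begin{proof}
The matrix by which $J$ acts on $\Lambda^k\R^d$ is nonnegative and irreducible. Expanding the exponential, we see that $\Lambda^kh_r$ is nonnegative for $r\ge0$, and that every entry of $\Lambda^kh_\omega$ is at least $e^{-CD}$. Hence $g(t)^{-1}g(t')$ has nonnegative minors for $t\le t'$.

For nonnegative matrices $M,H,M'$, the sum of the entries of $MHM'$ is at least the smallest entry of $H$ times the product of the sums of the entries of $M$ and $M'$. So if $g$ and $g'$ have nonnegative minors, then
\[F(gh_\omega g')\ge F(g)+F(g')-CD.\]
One of the two arcs meeting at $t_1$ is hyperbolic. If at least $\omega$ of its length lies in $[t_0,t_2]$, the first claim follows from this inequality and $F(h_\omega)\le1$. Otherwise $x(t_1)$ is within distance $1$ of $x(t_0)$ or of $x(t_2)$, and the claim is trivial.

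For the second claim, let $t_0\le t\le t_2$. Let $[t_-,t_+]$ be the intersection of $[t_0,t_2]$ with an arc containing $t$. The first claim, applied at $t_-$ and at $t_+$, gives
\[\df(x(t_0),x(t_2))\ge\df(x(t_0),x(t_-))+\df(x(t_-),x(t_+))+\df(x(t_+),x(t_2))-CD.\]
The middle term is at least $\df(x(t_-),x(t))+\df(x(t),x(t_+))-A$. Now use the triangle inequality.
\end{proof}

\subsection{Geodesics of the grafted surface}

\begin{proposition}\label{ruled}
The image under $Q_z$ of every geodesic of $\tilde S_z$ is $CD$-quasi-ruled.
\end{proposition}

\begin{proof}
Let $\eta$ be a geodesic segment. By continuity we may assume that its endpoints are not on gluing lines. We may also assume that it is not contained in one piece or one strip, since then $Q_z\circ\eta$ is a geodesic.

Let $[e,e']$ be the part of $\eta$ in some piece. Let $Y$ be the leaf through which $\eta$ enters the piece, or $Y=\{e\}$ if $\eta$ starts at $e$. Define $Y'$ in the same way at $e'$. Let $[\bar e,\bar e']$ be the shortest segment from $Y$ to $Y'$, and replace $[e,e']$ by the broken path $e,\bar e,\bar e',e'$. This broken path is admissible in $\Hy\subset\X$, so by Lemma~\ref{junction} its length exceeds that of $[e,e']$ by at most $CD$. Since hyperbolic triangles are thin, it can be parametrized so as to stay within $CD$ of $[e,e']$ at all times.

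Doing this in every piece gives a path $\eta'$ such that $Q_z\circ\eta'$ is admissible and stays within $CD$ of $Q_z\circ\eta$. By Lemma~\ref{junction}, it remains to show that its flat arcs are $CD$-quasi-ruled.

A flat arc consists of three segments in $\mf a$, with increments $t_1u$, $y$ and $t_2u$, where $y$ is the part of $\eta$ in the strip. Replacing $u$ by $-u$ and $\overline{\mf a^+}$ by $-\overline{\mf a^+}$ if necessary, assume that $\eta$ crosses the strip at an angle $\theta\in(0,\pi/2]$ with $u$. We claim that
\begin{equation}\label{slide}
-CD\le t_1,t_2\le CD+\log\cot(\theta/2).
\end{equation}
If $\eta$ starts in the strip, then $t_1=0$. Otherwise let $[e,e']$ be the part of $\eta$ in the preceding piece, so that $t_1u$ is the increment from $\bar e'$ to $e'$. By the trigonometry of right triangles, the orthogonal projection of $e$ to the leaf $Y'$ lies behind $e'$ in the direction of $u$, at distance at most $\log\cot(\theta/2)$. This projection and $\bar e'$ both belong to the projection of $Y$ to $Y'$, which has length at most $2\log\coth(\omega/2)\le CD$. This proves \eqref{slide} for $t_1$, and $t_2$ is symmetric.

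Choose $\theta_0>0$, depending only on $d$, such that vectors making an angle less than $\theta_0$ with $u$ lie in $\overline{\mf a^+}$. If $\theta\ge\theta_0$, then $|t_1|,|t_2|\le CD$, and the flat arc stays within $CD$ of a straight segment. If $\theta<\theta_0$, then $y\in\overline{\mf a^+}$. Replacing each $t_i$ by $\max(t_i,0)$ moves the arc by at most $CD$ and makes it a geodesic. In both cases the arc is $CD$-quasi-ruled.
\end{proof}

\section{A linear Morse-type lemma}\label{s3}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $x(t)$ be the path. We may assume that $x(0)=o$ and $x(T)=\exp(y)o$ with $y\in\overline{\mf a^+}$. By the Iwasawa decomposition, $x(t)=n(t)\exp(a(t))o$, where $n(t)$ is lower unipotent and $a(t)\in\mf a$ is continuous. Note that $a(0)=0$ and $a(T)=y$.

We first show that $x(t)$ is close to $\exp(a(t))o$. Fix $t$ and put
\[g=n\exp(a),\qquad n'=\exp(-a)n^{-1}\exp(a),\qquad g'=g^{-1}\exp(y)=n'\exp(y-a).\]
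The principal $k\times k$ minors in the upper left corners of $g$ and $g'$ give
\begin{equation}\label{minors}
\varpi_k(a)\le\log\|\Lambda^kg\|=d_k(o,x(t)),\qquad\varpi_k(y-a)\le\log\|\Lambda^kg'\|=d_k(x(t),x(T)).
\end{equation}
The left-hand sides add up to $d_k(o,x(T))$. Since the path is $A$-quasi-ruled, the sum over $k$ of the errors in \eqref{minors}, with weights $w_k$, is at most $A$. In particular
\begin{gather}
\df(o,x(t))-A\le\alpha_0(a(t))\le\df(o,x(t)),\label{height}\\
\|\Lambda^kn'(e_1\wedge\dots\wedge e_k)\|\le e^{-\varpi_k(y-a)}\|\Lambda^kg'\|\le e^{A/w_k}.\notag
\end{gather}
For $i>k$, the entry $n'_{ik}$ is the minor of $n'$ with rows $1,\dots,k-1,i$ and columns $1,\dots,k$. So all entries of $n'$ are at most $e^{CA}$ in absolute value. Since $g=\exp(a)n'^{-1}$, we obtain
\begin{equation}\label{near}
\df(x(t),\exp(a(t))o)\le C(1+A).
\end{equation}

Now let $s\le t$ and $v=a(t)-a(s)$. By \eqref{height}, the quasi-ruled inequality and \eqref{near},
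\[\alpha_0(v)\ge\df(o,x(t))-\df(o,x(s))-A\ge\df(x(s),x(t))-2A\ge|v|-C(1+A).\]
Exchanging the entries $k$ and $k+1$ of $v$ shows that $|v|\ge\alpha_0(v)-w_k\alpha_k(v)$. Hence
\begin{equation}\label{mono}
\alpha_k(a(t))\ge\alpha_k(a(s))-C(1+A)\qquad\text{for all $k$ and all }s\le t.
\end{equation}
Define $\bar a(t)\in\mf a$ by
\[\alpha_k(\bar a(t))=\min\Bigl\{\alpha_k(y),\ \max_{s\le t}\alpha_k(a(s))\Bigr\}.\]
This is a continuous path from $0$ to $y$ along which each $\alpha_k$ is nondecreasing. So $\exp(\bar a(t))o$ is a geodesic up to parametrization. By \eqref{mono}, $|\bar a(t)-a(t)|\le C(1+A)$, and \eqref{near} completes the proof.
\end{proof}

\section{Positivity and potentials}\label{s4}

In this section $\rho$ is any Hitchin representation, and $c$ is one of the functions $c_k$ or $\cf$. Identify $S^1$ with $\R/2\pi\mathbb Z$ and view $c$ as a function on the strip
\[\mathcal S=\{(s,t)\in\R^2:s<t<s+2\pi\}.\]
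It is continuous and nonpositive, and it tends to $-\infty$ at the boundary of $\mathcal S$.

\subsection{Reminders on positivity}

The next lemma is known (see \cite{Lab07,MZ} for the inequality). We include the short proof.

\begin{lemma}\label{monge}
The curve $\xi$ is rectifiable. For $s<s'<t<t'<s+2\pi$,
\begin{equation}\label{Monge}
c(s',t)-c(s,t)<c(s',t')-c(s,t').
\end{equation}
\end{lemma}

\begin{proof}
On an arc from $s_0$ to $s_r$ avoiding $s_\infty$, write $\xi(s)=n(s)\xi(s_0)$ with $n(s)$ lower unipotent. By positivity, for $s<s'$ the matrix $n(s')$ is the product of $n(s)$ and a unipotent matrix, both with nonnegative entries. So the entries of $n(s)$ are monotone, and $\xi$ is rectifiable.

It suffices to prove \eqref{Monge} for $c_k$. The inequality does not depend on the scaling of the vectors $v^j$. Apply positivity to $(s_0,s_1,s_2,s_\infty)=(s,s',t,t')$, and represent the $j$-planes of the first three flags by the images of $e_1\wedge\dots\wedge e_j$ under $1$, $n_1$ and $n_1n_2$. Then $c_k(s,t')=c_k(s',t')$. Moreover $e^{c_k(s,t)}$ and $e^{c_k(s',t)}$ are the lower left minors of size $d-k$ of $n_1n_2$ and of $n_2$. By the Cauchy--Binet formula the first is strictly larger.
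\end{proof}

\subsection{The potential of a circle homeomorphism}

Let $\mathcal H$ be the set of increasing homeomorphisms $f$ of $\R$ that commute with translation by $2\pi$ and whose graph lies in $\mathcal S$. We identify $\mathcal H$ with the set of orientation-preserving homeomorphisms of $S^1$ without fixed points, and give it the uniform topology.

A \emph{potential} for $f\in\mathcal H$ is a pair $(N,N^*)$ of functions on $\R$ such that
\begin{equation}\label{pot}
N(s)+N^*(t)\ge c(s,t)\quad\text{on }\mathcal S,\qquad\text{with equality if }t=f(s).
\end{equation}
This is the notion familiar from convex duality and optimal transport \cite{Roc}. The function $N$ determines $N^*$, and \eqref{pot} amounts to
\begin{equation}\label{sub}
N(s')-N(s)\ge c(s',f(s))-c(s,f(s))\qquad\text{whenever }(s',f(s))\in\mathcal S.
\end{equation}

\begin{lemma}\label{exist}
Every $f\in\mathcal H$ has a potential $(N_f,N_f^*)$, unique up to adding a constant to $N_f$ and subtracting it from $N_f^*$. It is continuous. When normalized by $N_f(0)=0$, it depends continuously on $f$, uniformly on compact sets.

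If $f\le g$ on an interval, then $N_g-N_f$ is nondecreasing there. If $f<g$ on the interval, it is strictly increasing.
\end{lemma}

\begin{proof}
For a fine partition $(r_i)$ of a compact interval $I$, consider the sums
\[
\Sigma^-=\sum_i\bigl[c(r_{i+1},f(r_i))-c(r_i,f(r_i))\bigr],\qquad
\Sigma^+=\sum_i\bigl[c(r_{i+1},f(r_{i+1}))-c(r_i,f(r_{i+1}))\bigr].
\]
By \eqref{Monge}, $\Sigma^-\le\Sigma^+$, and refining the partition increases $\Sigma^-$ and decreases $\Sigma^+$. Now $c(s,t)$ is a smooth function of the transverse pair $(\xi(s),\xi(t))$, and the graph of $f$ over $I$ is compact. So the $i$-th term of $\Sigma^+-\Sigma^-$ is bounded by a constant times
\[\operatorname{dist}\bigl(\xi(r_i),\xi(r_{i+1})\bigr)\cdot\operatorname{dist}\bigl(\xi(f(r_i)),\xi(f(r_{i+1}))\bigr).\]
As $\xi$ is rectifiable and uniformly continuous, $\Sigma^+-\Sigma^-$ tends to zero with the mesh. Define the increment of $N_f$ over $I$ to be the common limit.

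By \eqref{sub}, the increment of any potential lies between $\Sigma^-$ and $\Sigma^+$. This gives uniqueness. The same bounds give the continuity statements, since for a fixed partition the sums $\Sigma^\pm$ depend continuously on $f$.

To verify \eqref{sub}, suppose first that $s<s'$. By \eqref{Monge}, each term of $\Sigma^-$ for $[s,s']$ can only decrease when $f(r_i)$ is replaced by $f(s)$. The resulting sum telescopes to the right-hand side of \eqref{sub}. If $s'<s$, the same replacement can only increase the terms for $[s',s]$, and \eqref{sub} follows again.

The comparison of $f$ and $g$ also follows term by term from \eqref{Monge}. If $f<g$ near a point, choose constants with $f\le t<t'\le g$ on a small interval $[s,s']$ around it. The increment of $N_f$ is then at most the left-hand side of \eqref{Monge}, and that of $N_g$ is at least the right-hand side.
\end{proof}

By uniqueness, the \emph{holonomy} $\hol(f)=N_f(s+2\pi)-N_f(s)$ does not depend on $s$. It is continuous in $f$, and $N_f^*(t+2\pi)-N_f^*(t)=-\hol(f)$. Following the idea of \cite{Rei25}, we single out the maps with zero holonomy and call them \emph{closed}.

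For closed $f$, the functions $N_f$ and $N^*_f$ descend to $S^1$, and
\[N_f(s)=\max_t\bigl(c(s,t)-N_f^*(t)\bigr),\qquad N_f^*(t)=\max_s\bigl(c(s,t)-N_f(s)\bigr).\]
Consequently, for closed $f$ and $g$,
\begin{equation}\label{dual}
\max(N_f-N_g)=\max(N^*_g-N^*_f).
\end{equation}

For $\gamma\in\Gamma$ we have $c(\gamma s,\gamma t)=c(s,t)+\beta(s)+\beta^*(t)$, where $\beta$ and $\beta^*$ are continuous functions on $S^1$. For $c=c_k$ they are $\beta=-\log\|\rho(\gamma)v^k\|$ and $\beta^*=-\log\|\rho(\gamma)v^{d-k}\|$. For $c=\cf$ they coincide. So if $f$ is closed, then $\gamma f\gamma^{-1}$ is closed, with potential
\begin{equation}\label{equiv}
\bigl((N_f+\beta)\circ\gamma^{-1},\ (N_f^*+\beta^*)\circ\gamma^{-1}\bigr).
\end{equation}

\subsection{Two sources of closed maps}

\begin{lemma}\label{family}
Let $(f_\theta)$ be a continuous family in $\mathcal H$, indexed by an open interval, such that $f_\theta\le f_{\theta'}$ and $f_\theta\ne f_{\theta'}$ for $\theta<\theta'$. Suppose that at each end of the interval it converges uniformly to a homeomorphism with a fixed point on $S^1$. Then exactly one $f_\theta$ is closed.
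\end{lemma}

\begin{proof}
By Lemma~\ref{exist}, $\hol(f_\theta)$ is continuous and strictly increasing. The limit $f$ at the lower end satisfies $f(r)=r$ for some $r$. Put $r'=r-\pi$, so that $r-2\pi<f(r')<r$. Near this end we may apply \eqref{sub} to the pairs $(s,s')=(r,r')$ and $(r',r-2\pi)$. Using $c\le0$, we get
\[-\hol(f_\theta)\ge c(r',f_\theta(r))+c(r-2\pi,f_\theta(r'))-c(r,f_\theta(r)).\]
The first two terms stay bounded, while $c(r,f_\theta(r))\to-\infty$. So $\hol(f_\theta)\to-\infty$.

The limit at the upper end satisfies $f(r)=r+2\pi$ for some $r$. The same argument with the pairs $(r,r+\pi)$ and $(r+\pi,r+2\pi)$ gives $\hol(f_\theta)\to+\infty$.
\end{proof}

If the family depends continuously on a further parameter, then so does its closed member, because the holonomy is continuous and strictly increasing in $\theta$.

\begin{lemma}\label{involution}
Let $c=\cf$, and let $f\in\mathcal H$ be an involution of $S^1$.
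\begin{enumerate}
\item The map $f$ is closed and has a unique potential with $N=N^*$.
\item If $x\in\X$ satisfies $\Delta_x(s,f(s))\le A$ for all $s$, then $|b_x-N|\le C(1+A)$ on $S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $c$ is symmetric and $f(f(s))=s+2\pi$, the pair $(N_f^*,N_f(\,\cdot-2\pi))$ is also a potential for $f$. By uniqueness, $N_f^*-N_f$ is constant. Hence $\hol(f)=-\hol(f)=0$, and exactly one normalization has $N=N^*$.

(2) Put $\varepsilon=b_x-N$. By \eqref{pot},
\begin{equation}\label{eps}
\varepsilon(s)+\varepsilon(f(s))=\Delta_x(s,f(s))\in[0,A],
\end{equation}
and for all $s,s'$,
\begin{equation}\label{eps2}
\Delta_x(s',f(s))\ge\varepsilon(s')+\varepsilon(f(s))\ge\varepsilon(s')-\varepsilon(s).
\end{equation}
Let $V=\bigotimes_k\Lambda^k\R^d$, let $n=\dim V$, and put $T=(\max\varepsilon-\min\varepsilon)/n$. By continuity there are points $s_0,\dots,s_n$ with $\varepsilon(s_j)=\min\varepsilon+jT$. Consider the vectors $\bigotimes_kv^k(s_j)$ in $V$ and the linear forms $\bigotimes_k\bigl(\,\cdot\wedge v^{d-k}(f(s_i))\bigr)$ on $V$, all rescaled to $x$-norm one. Their matrix of pairings $(M_{ij})_{0\le i,j\le n}$ is singular, and
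\[|M_{ij}|=\exp\Bigl(-\sum_k\Delta_x^k(s_j,f(s_i))\Bigr)\le1.\]
We have $|M_{ii}|\ge e^{-CA}$ by hypothesis, and $|M_{ij}|\le e^{-T/C}$ for $j>i$ by \eqref{eps2}. Every term of the determinant other than the diagonal one contains an entry with $j>i$. Therefore
\[e^{-C(n+1)A}\le(n+1)!\,e^{-T/C}.\]
So $\max\varepsilon-\min\varepsilon\le C(1+A)$, and \eqref{eps} gives the bound on $|\varepsilon|$.
\end{proof}

\section{Geometric control: construction of the disks}\label{s5}

\subsection{A disk of elliptic elements}

Let $\rho$ be any Hitchin representation, and take $c=c_1$. Write $v_s=v^1(s)$ and $\psi_t(v)=v\wedge v^{d-1}(t)$, so that $c(s,t)=\log|\psi_t(v_s)|$. Identify $\tilde S$ with $\Hy$ using the fixed hyperbolic metric.

The elements of $\PSL_2(\R)$ without fixed points on $S^1$ are the rotations about points $p\in\Hy$ by angles $\theta\in(0,2\pi)$. By Lemma~\ref{family}, exactly one rotation $f_p$ about $p$ is closed. It depends continuously on $p$, and $f_{\gamma p}=\gamma f_p\gamma^{-1}$ for $\gamma\in\Gamma$. Let $(N_p,N_p^*)$ be its potential, and put
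\[\nu_p(v)=\max_t\,e^{-N_p^*(t)}|\psi_t(v)|.\]
The forms $\psi_t$ span $(\R^d)^*$ because $\rho$ is irreducible, so $\nu_p$ is a norm. Fix the free constant in the potential by requiring $\nu_p\in\mathcal N$. The map $p\mapsto\nu_p$ is continuous, and it is $\rho$-equivariant by \eqref{equiv}.

We have $\nu_p(v_s)=e^{N_p(s)}$, which gives $\mu(\nu_p,\nu_q)\ge\max(N_p-N_q)$. The definition of $\nu_p$ gives $\mu(\nu_p,\nu_q)\le\max(N_q^*-N_p^*)$. By \eqref{dual} these two bounds agree, and we set
\[m_1(p,q)=\mu(\nu_p,\nu_q)=\max(N_p-N_q).\]
This function is invariant, continuous and nonnegative, and it satisfies the triangle inequality. If $m_1(p,q)=0$, then $\nu_p=\nu_q$ by Lemma~\ref{inertia}(3). In that case $N_p=N_q$, so $f_p=f_q$ by Lemma~\ref{exist}, and $p=q$.

\begin{proposition}\label{geodesic}
The asymmetric metric $m_1$ is geodesic.
\end{proposition}

\begin{proof}
Let $p\ne q$, and let $s$ be a point where $N_p-N_q$ is maximal. By Lemma~\ref{exist}, $f_p(s)=f_q(s)$. Call this point $t$. Choose an orientation-preserving projective coordinate on $S^1$ in which $s=0$ and $t=\infty$. The elements of $\PSL_2(\R)$ that send $s$ to $t$ are the maps
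\[r\mapsto\theta-\kappa/r,\qquad\kappa>0,\ \theta\in\R.\]
Such a map has no fixed point exactly when $\theta^2<4\kappa$. For fixed $\kappa$, these maps satisfy the hypotheses of Lemma~\ref{family}. So exactly one of them is closed. It is $f_{p(\kappa)}$ for a point $p(\kappa)\in\Hy$ that depends continuously on $\kappa$. Both $p$ and $q$ lie on this curve.

Let $\kappa>\kappa'$. The M\"obius maps $f_{p(\kappa)}$ and $f_{p(\kappa')}$ agree at $s$ and at no more than one other point. By Lemma~\ref{exist}, the function $N_{p(\kappa)}-N_{p(\kappa')}$ on $S^1$ is strictly monotone on each arc between these points. So there are two such arcs, and $s$ is either the unique maximum or the unique minimum. For small $r>0$ we have $f_{p(\kappa)}(r)<f_{p(\kappa')}(r)$, so the function decreases to the right of $s$. Thus $s$ is the maximum, and
\[m_1(p(\kappa),p(\kappa'))=N_{p(\kappa)}(s)-N_{p(\kappa')}(s).\]
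Hence $m_1$ is additive along the curve, traversed with $\kappa$ decreasing. Since $s$ is the maximum of $N_p-N_q$, the point $p$ comes before $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

Put $Q(p)=E(\nu_p)$. Part (1) follows from Lemma~\ref{inertia}(1) and Proposition~\ref{geodesic}.

For (2), note that $\delta(\nu_p,\nu_q)$ is a continuous invariant metric on $\Hy$, symmetric in $p$ and $q$. Let $\bar\delta$ be the associated length metric. Applying Lemma~\ref{inertia}(3) along the geodesics of $m_1$ gives $\bar\delta\le Cm_1$. Applying Lemma~\ref{inertia}(2) along fine subdivisions of paths gives $\df(Qp,Qq)\le C\bar\delta(p,q)$. So for a suitable multiple $m=C\bar\delta$,
\[\df(Qp,Qq)\le m(p,q)\le Cm_1(p,q)\le C\df(Qp,Qq)+C.\]
The metric $m$ is continuous since $m\le Cm_1$. Paths from $p$ that leave a given compact neighborhood of $p$ have $\delta$-length bounded below. Hence $m$ induces the usual topology. It is invariant under a cocompact group, so it is complete, and it is geodesic by the Hopf--Rinow theorem. \qed

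\subsection{Proof of Theorem~\ref{B}}

Take $\rho=\rho_z$ and $c=\cf$. For $p\in\tilde S_z$, let $f_p$ be the map of $S^1$ that exchanges the two ends of each complete CAT(0) geodesic through $p$. Directions at $p$ correspond homeomorphically to points of $S^1$, so $f_p$ is an involution in $\mathcal H$. It depends equivariantly on $p$, and continuously because limits of geodesics are geodesics. Let $N_p=N_p^*$ be the potential given by Lemma~\ref{involution}(1), and put
\[m(p,q)=\max(N_p-N_q).\]
By \eqref{dual} and \eqref{equiv}, $m$ is a continuous invariant symmetric pseudo-metric. If $m(p,q)=0$ with $p\ne q$, then $f_p=f_q$, so all but one of the geodesics through $p$ are parallel to distinct geodesics through $q$. This is impossible: distinct parallel geodesics bound a flat strip, and only the countably many inserted strips are flat. So $m$ is a metric.

Let $p\ne q$, and let the complete geodesic through $p$ and then $q$ run from $t$ to $s$. Choose lifts with $t<s<t+2\pi$. We claim that
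\begin{equation}\label{line}
m(p,q)=N_p(s)-N_q(s).
\end{equation}
Let $r\in S^1\setminus\{s,t\}$, and let $\ell$ be the geodesic through $p$ with end $r$. The point $q$ lies on the same side of $\ell$ as $s$. The geodesic through $q$ with end $r$ is disjoint from $\ell$, for otherwise the two would share a ray and coincide. So its other end lies in the closed arc between $r$ and $f_p(r)$ that contains $s$. This says that $f_q\le f_p$ on $[t,s]$ and $f_q\ge f_p$ on $[s,t+2\pi]$. By Lemma~\ref{exist}, $N_p-N_q$ is maximal at $s$, which proves \eqref{line}.

By \eqref{line}, $m$ is additive along CAT(0) geodesics. So it is a geodesic metric, and it induces the usual topology by the argument used for Theorem~\ref{A}.

Proposition~\ref{ruled} and Lemma~\ref{limits} give $\Delta_{Q_zp}(r,f_p(r))\le CD$ for all $p$ and $r$. By Lemma~\ref{involution}(2),
\[|b_{Q_zp}-N_p|\le CD\qquad\text{for all }p.\]
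For $p,q,s$ as in \eqref{line}, Proposition~\ref{ruled} and Lemma~\ref{limits} also give
\[\bigl|b_{Q_zp}(s)-b_{Q_zq}(s)-\df(Q_zp,Q_zq)\bigr|\le CD.\]
Combining these estimates with \eqref{line}, we obtain $|m(p,q)-\df(Q_zp,Q_zq)|\le CD$. The image of $Q_z$ is $CD$-quasi-convex by Proposition~\ref{ruled} and Theorem~\ref{D}. So $(m,Q_z)$ is a $(1,CD)$-model.

It remains to estimate $m_z$. The upper bound holds by definition. Join $p$ to $q$ by the path that is straight in each strip and, in each piece, is a geodesic perpendicular to the leaves it crosses. Its image is admissible, with geodesic arcs, and has length $\Lambda\ge m_z(p,q)$. If it crosses $n$ strips completely, then $nL\le\Lambda$, and there are at most $2n+2$ times at which two arcs meet. Applying Lemma~\ref{junction} at each of these times gives
\[\df(Q_zp,Q_zq)\ge\Lambda-(2n+2)CD\ge(1-2CD/L)\Lambda-2CD.\]
This gives the lower bound if $L\ge2CD$. For smaller $L$ the bound is trivial. \qed

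\section{Quasi-convexity on the whole Hitchin component}\label{s6}

\subsection{The case $d=3$}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
By Choi and Goldman \cite{CG}, $\rho(\Gamma)$ acts freely and properly on a properly convex domain $\Omega\subset\R\mathrm P^2$ with quotient $S$. We identify $\tilde S$ with $\Omega$. Order $\R^3$ by the closure of a convex cone over $\Omega$. For $p\in\Omega$ and a lift $\hat p$ to the cone, let $\nu_p$ be the norm with unit ball $\{v:-\hat p\le v\le\hat p\}$. Scale $\hat p$ so that $\nu_p\in\mathcal N$. Then $p\mapsto\nu_p$ is continuous and equivariant.

We have $\nu_p\le\lambda\nu_q$ if and only if $\hat q\le\lambda\hat p$. Hence
\[\mu(\nu_p,\nu_q)+\mu(\nu_q,\nu_p)=\log\min\{\lambda:\hat q\le\lambda\hat p\}+\log\min\{\lambda:\hat p\le\lambda\hat q\}.\]
The right-hand side is the Hilbert distance $d_\Omega(p,q)$, normalized as the logarithm of a cross ratio. For $d=3$ we have $\df(x,y)=w_1(d_1(x,y)+d_1(y,x))$. By Lemma~\ref{inertia}(1), the map $Q(p)=E(\nu_p)$ is therefore isometric up to an additive error $C$ for the geodesic metric $m=w_1d_\Omega$. It sends geodesics to continuous $C$-quasi-ruled paths, so its image is $C$-quasi-convex by Theorem~\ref{D}.
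\end{proof}

\subsection{An obstruction}

Let $s_1,s_2,s_3,s_4\in S^1$ be distinct and in cyclic order. Let $v_i$ span $\xi^1(s_i)$, and let $\psi_i$ be a linear form with kernel $\xi^{d-1}(s_i)$. The number
\[
R=\left|\frac{\psi_2(v_1)\,\psi_3(v_2)\,\psi_4(v_3)\,\psi_1(v_4)}{\psi_1(v_3)\,\psi_3(v_1)\,\psi_2(v_4)\,\psi_4(v_2)}\right|
\]
does not depend on the scaling of the $v_i$ and $\psi_i$.

\begin{proposition}\label{obstruction}
If a Hitchin representation has a $(\lambda,A)$-model, then $w_1\log R\le28\lambda^2A$ for every such quadruple.
\end{proposition}

\begin{proof}
Let $(m,Q)$ be the model. The metric $m$ is geodesic, and it is quasi-isometric to the hyperbolic metric by the \v Svarc--Milnor lemma. Take points $p_n\to s_1$ and $q_n\to s_3$ on the hyperbolic geodesic with these ends. Choose a $\df$-geodesic $\zeta_n$ from $Qp_n$ to $Qq_n$ in the $A$-neighborhood of $Q(\tilde S)$.

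For large $n$, cut $\zeta_n$ into segments with lengths in $[A,2A]$. For each subdivision point choose $r_j\in\tilde S$ with $Qr_j$ within $A$ of it, starting with $p_n$ and ending with $q_n$. Then $m(r_j,r_{j+1})\le5\lambda A$. Joining consecutive points by $m$-geodesics gives a path $\eta_n$ whose image under $Q$ lies within $7\lambda^2A$ of $\zeta_n$. The sequences $(r_j)$ are quasi-geodesics with constants independent of $n$. By the Morse lemma in $\Hy$, the paths $\eta_n$ stay in a fixed neighborhood of the hyperbolic geodesic from $s_1$ to $s_3$.

Construct $\zeta'_n$ and $\eta'_n$ in the same way for $s_2$ and $s_4$. Extend $\eta_n$ and $\eta'_n$ to infinity along the two hyperbolic geodesics. The extended curves have linked ends, so they meet. They meet in the intersection of the two fixed neighborhoods, which is bounded. For large $n$ the added rays avoid this set, so the meeting point lies on both $\eta_n$ and $\eta'_n$. Its image $x_n$ is within $7\lambda^2A$ of both $\zeta_n$ and $\zeta'_n$. Let $x$ be an accumulation point of the bounded sequence $(x_n)$. By Lemma~\ref{limits},
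\[\Delta_x(s_1,s_3)\le14\lambda^2A,\qquad\Delta_x(s_2,s_4)\le14\lambda^2A.\]

Rescale all $v_i$ and $\psi_i$ to $x$-norm one. The numerator of $R$ is then at most one. For $(i,j)=(1,3)$ and $(2,4)$ we have
\[-\log|\psi_j(v_i)\psi_i(v_j)|=\Delta^1_x(s_i,s_j)+\Delta^{d-1}_x(s_i,s_j)\le\Delta_x(s_i,s_j)/w_1.\]
Adding these two inequalities completes the proof.
\end{proof}

\subsection{The case $d\ge4$}

\begin{proposition}\label{example}
Suppose that two boundary leaves $\ell,\ell'$ of the piece $P_0$ are at distance $r$ and cover different components of $\gamma^*$. Co-orient both out of $P_0$, and let $z$ be a grafting parameter with $z_\ell=z_{\ell'}=\mathrm{diag}(1,-1,0,\dots,0)$. Then there is a quadruple in cyclic order whose ratio $R$ for $\rho_{Tz}$ satisfies
\[\lim_{T\to\infty}R=\frac1{\sinh^{2(d-3)}(r/2)\,\cosh^4(r/2)}.\]
\end{proposition}

\begin{proof}
Put $n=d-1$ and identify $\R^d$ with $\mathrm{Sym}^n\R^2$. For $t\in\R\subset\partial\Hy$ let $l_t=(t,1)\in\R^2$. There is a nondegenerate invariant pairing with
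\[\langle l_{t_1}\cdots l_{t_n},l_t^n\rangle=\prod_i(t_i-t).\]
The Fuchsian limit curve $\xi_0$ satisfies $\xi_0^1(t)=\R l_t^n$ and $\xi_0^{d-1}(t)=\ker\langle l_t^n,\cdot\rangle$.

Let $a$ and $b$ be the attracting and repelling ends of $\ell$ under $k_\ell\exp(u)k_\ell^{-1}$. Let $b'$ and $a'$ be the attracting and repelling ends of $\ell'$ in the same sense. We may assume that none of them is $\infty$. Both leaves are co-oriented out of $P_0$, so attracting and repelling ends alternate around the circle. Up to reversal, the cyclic order is $a,b,b',a'$.

Put $s_1=a'$ and $s_3=b$. These points are fixed by nontrivial elements of the stabilizer of $P_0$, so $\xi=\xi_0$ at both. Let $s_2\ne a,b$ be a fixed point of a nontrivial element stabilizing the piece on the other side of $\ell$. Choose $s_4$ in the same way for $\ell'$. Then $s_1,\dots,s_4$ are in cyclic order, after reversing the orientation of $S^1$ if necessary, which does not affect Proposition~\ref{obstruction}. For $\rho_{Tz}$ we have
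\[\xi(s_2)=k_\ell\exp(Tz_\ell)k_\ell^{-1}\,\xi_0(s_2).\]

Up to scalars, the basis $(k_\ell e_i)$ is $(l_a^{n+1-i}l_b^{i-1})$, and its dual basis is $(\langle l_b^{n+1-i}l_a^{i-1},\cdot\rangle)$. In these bases, no coordinate of $l_{s_2}^n$ or of $\langle l_{s_2}^n,\cdot\rangle$ vanishes. The largest entry of $z_\ell$ is the first, and the smallest is the second. So as $T\to\infty$, projectively, $v_2$ tends to the first basis vector and $\psi_2$ tends to the second dual basis vector. The same holds for $s_4$. The limiting data are
\[
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
v_i&l_{a'}^n&l_a^n&l_b^n&l_{b'}^n\\[2pt]
\psi_i&\langle l_{a'}^n,\cdot\rangle&\langle l_b^{n-1}l_a,\cdot\rangle&\langle l_b^n,\cdot\rangle&\langle l_{a'}^{n-1}l_{b'},\cdot\rangle
\end{array}
\]
Put $X=|a-b||a'-b'|$, $Y=|a-a'||b-b'|$ and $Z=|a-b'||a'-b|$. For these data, the numerator of $R$ is $X^nY|a'-b|^{2n-2}$, and the denominator is $Y^{n-1}|a-b'|^2|a'-b|^{2n}$. Therefore
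\[R\to(X/Y)^{n-2}(X/Z)^2.\]
The ratios $Y/X$ and $Z/X$ are projective invariants. Computing them for $(a,b,b',a')=(-1,1,e^r,-e^r)$ gives $Y/X=\sinh^2(r/2)$ and $Z/X=\cosh^2(r/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Choose a closed hyperbolic surface of genus $g$ containing an embedded pair of pants with boundary lengths $\sigma$, $\sigma$ and $1$. Let $\gamma^*$ consist of the first two boundary curves. By the right-angled hexagon formula \cite{Bus}, the length $r$ of the seam between them satisfies
\[\sinh(r/2)=\frac{\cosh(1/4)}{\sinh(\sigma/2)}.\]
A lift of this seam joins two leaves as in Proposition~\ref{example}. The parameter $z$ of that proposition is not a multiple of $u$, so its heights are positive.

If $\sigma\ge1$, then $\log R\ge(d-3)\sigma-C$ for all large $T$. By Proposition~\ref{obstruction}, every $(\lambda,A)$-model for $\rho_{Tz}$ then satisfies
\[28\lambda^2A\ge w_1\bigl((d-3)\sigma-C\bigr).\]
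Since $d\ge4$, and since $\lambda^2A\ge1$ in all cases, we conclude that $\lambda^2A\ge(1+\sigma)/C$.
\end{proof}

\end{document}
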